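\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\W}{H_0^1(\Omega)}
\newcommand{\D}{D^{1,2}(\R^d)}
\newcommand{\E}{\mathcal E_{a,b}}
\newcommand{\Sd}{\mathtt S_d}
\newcommand{\Ld}{\mathtt L_d}
\newcommand{\Pd}{\mathtt{PS}_d}
\newcommand{\Cd}{\mathtt C_d}
\newcommand{\eps}{\varepsilon}

\title{Sharp convexity and uniqueness thresholds for critical Kirchhoff problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the parameters $a,b>0$ for which the energy of the critical Kirchhoff problem in dimension $d\ge4$ is convex. Faraci, Farkas and Krist\'aly gave the sufficient condition $a^{\frac{d-4}2}b\ge\Cd$, with $\Cd$ explicit. We prove that on the cone of non-negative functions the optimal constant is exactly $\Cd/2$ in every dimension. On the whole space it is $\kappa_d\Cd$, where $\kappa_4=1/2$, $1/2<\kappa_d\le2^{-4/d}$ for $d\ge5$, and $1-\kappa_d\sim\gamma/\sqrt d$ with an explicit $\gamma$. We then show that these two constants are the exact uniqueness thresholds for the associated Poisson type problem, with non-negative and with arbitrary data respectively.
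\end{abstract}

\maketitle

\section{Introduction}

In Kirchhoff's model of a vibrating string \cite{K}, the tension grows with the elongation, so the coefficient of the Laplacian depends on the Dirichlet integral of the displacement. We are concerned with the stationary equation with a critical source,
\[
\left\{\begin{array}{ll}
\displaystyle-\Big(a+b\int_\Omega|\nabla u|^2\Big)\Delta u=|u|^{2^*-2}u&\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega,
\end{array}\right.\eqno{(\mathscr P_{a,b})}
\]
where $\Omega\subset\R^d$ is a bounded domain, $d\ge4$, $a,b>0$ and $2^*=\frac{2d}{d-2}$. In these dimensions the nonlocal term can dominate the critical one, and the behaviour of the problem is governed by the single number
\[
\Lambda=a^{\frac{d-4}2}b.
\]

Compactness for $(\mathscr P_{a,b})$ and its perturbations has been studied in detail (see Naimen \cite{N}, Hebey \cite{H}, Faraci and Farkas \cite{FF}, Faraci and Silva \cite{FS}, Hasani and Perera \cite{HP}), and so has the existence of global minimizers (see \cite{FS} and Anello \cite{An}). Less is known about convexity. A sufficient condition was found by Faraci, Farkas and Krist\'aly \cite{FFK} and carried over to the fractional Laplacian by Appolloni, Molica Bisci and Secchi \cite{AMS}. To our knowledge it has not been improved since. The purpose of this paper is to replace it by necessary and sufficient conditions.

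On $\W$ and on $\D$ we write $\langle u,v\rangle=\int\nabla u\cdot\nabla v$ and $\|u\|^2=\langle u,u\rangle$. The norm of $L^r$ is $\|\cdot\|_r$, and $\Sd$ is the best constant in the Sobolev inequality $\Sd\|u\|_{2^*}^2\le\|u\|^2$, see Talenti \cite{T}. The energy of $(\mathscr P_{a,b})$ is the $C^2$ functional
\[
\E(u)=\frac a2\|u\|^2+\frac b4\|u\|^4-\frac1{2^*}\|u\|_{2^*}^{2^*},\qquad u\in\W.
\]
With the convention $0^0=1$, the constants of \cite{FFK} are
\[
\Pd=\frac{2(d-4)^{\frac{d-4}2}}{(d-2)^{\frac{d-2}2}\Sd^{\frac d2}},\qquad
\Ld=2\Big(\frac{d-2}d\Big)^{\frac{d-2}2}\Pd,\qquad
\Cd=\Big(\frac{d+2}{d-2}\Big)^{\frac{d-2}2}\Pd.
\]
Bernoulli's inequality gives
\begin{equation}\label{order}
\Ld\le\Pd\le\Cd/3.
\end{equation}

\begin{theoremA}[{\cite[Theorem 1.1]{FFK}}]
The functional $\E$ is sequentially weakly lower semicontinuous if and only if $\Lambda\ge\Ld$. It satisfies the Palais--Smale condition if $\Lambda>\Pd$. It is convex if $\Lambda\ge\Cd$, and strictly convex if $\Lambda>\Cd$.
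\end{theoremA}

For $u,v\in\D$ with $\|u\|=\|v\|=1$ we put
\begin{equation}\label{kappa}
Q(u,v)=\frac{\Sd^{\frac d2}\Big(\displaystyle\int_{\R^d}|u|^{2^*-2}v^2\Big)^{\frac{d-2}2}}{1+2\langle u,v\rangle^2},
\qquad \kappa_d=\sup_{\|u\|=\|v\|=1}Q(u,v).
\end{equation}
We also introduce the cone $\mathcal K=\{u\in\W:u\ge0\}$ and the number
\[
\gamma=4\sqrt{\frac2\pi}\int_0^1\sqrt{s^2-1-2\log s}\,ds\approx2.96.
\]
We can now state the main theorem.

\begin{theorem}\label{main}
Let $d\ge4$, let $\Omega\subset\R^d$ be a bounded domain and let $a,b>0$.
\begin{itemize}
\item[(i)] $\E$ is convex on $\mathcal K$ if and only if $\Lambda\ge\Cd/2$, and in that case it is strictly convex on $\mathcal K$.
\item[(ii)] $\E$ is convex on $\W$ if and only if $\Lambda\ge\kappa_d\Cd$, and in that case it is strictly convex on $\W$.
\item[(iii)] One has $\kappa_4=\frac12$, and $\frac12<\kappa_d\le2^{-4/d}$ for every $d\ge5$. Moreover,
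\[
\kappa_d=1-\frac\gamma{\sqrt d}+o\Big(\frac1{\sqrt d}\Big)\qquad\mbox{as }d\to\infty.
\]
\item[(iv)] For $d\ge5$, $\E$ satisfies the Palais--Smale condition if and only if $\Lambda>\Pd$. For $d=4$, it does so if and only if $\Lambda\ge\mathtt{PS}_4$.
\end{itemize}
\end{theorem}

\begin{remark}
(a) The constant $\Cd$ is thus not optimal in any dimension. For $d=4$, the energy is convex precisely when $b\ge\frac32\mathtt S_4^{-2}$, whereas Theorem A asks for $b\ge3\mathtt S_4^{-2}$. For $d\ge5$ there is a non-empty range of $\Lambda$ in which the energy is convex on $\mathcal K$ but not on $\W$.

(b) The proof in \cite{FFK} discards the term $2b\langle u,v\rangle^2$ of the second derivative. Keeping it leads directly to the quotient \eqref{kappa}, so the substance of the theorem lies in (i) and (iii). We do not obtain a closed formula for $\kappa_d$ when $d\ge5$.

(c) Part (iv) is elementary and is included to complete the picture. Its sufficiency part is contained in Theorem A, except for the endpoint in dimension four. The failure of compactness is the familiar concentration of one bubble; for the levels at which compactness survives see \cite{FS,HP,N}.

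(d) The factor $1/2$ is produced by two bubbles. Its closest relative known to us is the identity $\mu_2(\Sp^d)=2^{2/d}\mu_1(\Sp^d)$ of Ammann and Humbert \cite{AH} for the second Yamabe invariant, whose proof also treats the two signs of a function separately. That result concerns the second eigenvalue for a weight normalized in $L^{2^*}$. Here both functions are normalized in energy, and the angle between them enters the estimate. The expansion of $\kappa_d$ has a different origin, namely a thin layer in which $u$ changes sign. We analyse it with the Modica--Mortola argument \cite{M} and the stability theorem of Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}.
\end{remark}

As an application we consider, for $h\in L^\infty(\Omega)$, the problem
\[
\left\{\begin{array}{ll}
\displaystyle-\Big(a+b\int_\Omega|\nabla u|^2\Big)\Delta u=|u|^{2^*-2}u+h(x)&\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega.
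\end{array}\right.\eqno{(\mathscr P^h_{a,b})}
\]
By \cite[Theorem 1.2]{FFK}, it is uniquely solvable for positive $h$ when $\Lambda>\Cd$. The exact range is as follows.

\begin{theorem}\label{unique}
Let $d\ge4$, let $\Omega\subset\R^d$ be a bounded domain and let $a,b>0$.
\begin{itemize}
\item[(i)] If $\Lambda\ge\Cd/2$, then $(\mathscr P^h_{a,b})$ has exactly one weak solution for every non-negative $h\in L^\infty(\Omega)$. If $\Lambda<\Cd/2$, it has at least two weak solutions for some $h\in L^\infty(\Omega)$ with $\operatorname{ess\,inf}h>0$.
\item[(ii)] Problem $(\mathscr P^h_{a,b})$ has exactly one weak solution for every $h\in L^\infty(\Omega)$ if and only if $\Lambda\ge\kappa_d\Cd$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{main}}

We use the abbreviations
\[
p=2^*,\qquad q=\frac{p-2}2=\frac2{d-2}\in(0,1],\qquad\sigma=\Sd^{d/2}.
\]
The Sobolev inequality then reads $\sigma^q\int|w|^p\le\|w\|^{2(1+q)}$. For unit vectors $u,v$ we set
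\[
N(u,v)=\sigma^q\int|u|^{2q}v^2,\qquad\mbox{so that}\qquad Q(u,v)=\frac{N(u,v)^{1/q}}{1+2\langle u,v\rangle^2}.
\]
The parameters enter through the function $m(y)=(a+by)(\sigma/y)^q$, $y>0$. It tends to $+\infty$ as $y\to0$, and elementary calculus gives
\begin{equation}\label{infm}
\inf_{y>0}m(y)=\Big(\frac\Lambda{\Pd}\Big)^q=(p-1)\Big(\frac\Lambda{\Cd}\Big)^q.
\end{equation}
The infimum is attained at exactly one point if $d\ge5$, and is not attained if $d=4$.

The second derivative of the energy is
\begin{equation}\label{hess}
\E''(u)[v,v]=(a+b\|u\|^2)\|v\|^2+2b\langle u,v\rangle^2-(p-1)\int_\Omega|u|^{2q}v^2.
\end{equation}
Hence, for $\|u\|=\|v\|=1$ and $t>0$,
\begin{equation}\label{hessQ}
\E''(tu)[v,v]=\Big(\frac y\sigma\Big)^q\Big(m(y)-(p-1)Q(u,v)^q\Big),\qquad y=t^2\big(1+2\langle u,v\rangle^2\big).
\end{equation}
The following inequalities are the key to the upper bounds on $Q$.

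\begin{proposition}\label{key}
Let $u,v\in\D$, $\|u\|=\|v\|=1$ and $c=\langle u,v\rangle$. Then
\begin{equation}\label{signed}
N(u,v)^{1/q}\le\Big(\frac{1+c^2}2\Big)^{4/d}.
\end{equation}
If in addition $u\ge0$, then
\begin{equation}\label{cone}
N(u,v)^{1/q}\le\frac{1+c^2}2.
\end{equation}
\end{proposition}

\begin{proof}
Let $w_\pm=\frac12(u\pm v)$ and $\tau_\pm=\|w_\pm\|^2=\frac12(1\pm c)$. Then $\tau_++\tau_-=1$ and $\tau_+^2+\tau_-^2=\frac12(1+c^2)$. Since $uv=w_+^2-w_-^2$, we have $|uv|\le w_\pm^2$ on $E_\pm=\{\pm uv>0\}$. The Sobolev inequality gives
\begin{equation}\label{Epm}
\sigma^q\int_{E_\pm}|uv|^{1+q}\le\sigma^q\int|w_\pm|^p\le\tau_\pm^{1+q}.
\end{equation}
Writing $|u|^{2q}v^2=|uv|^{2q}|v|^{2-2q}$ and applying H\"older's inequality, we get for every measurable set $E$
\begin{equation}\label{holder}
\sigma^q\int_E|u|^{2q}v^2\le\Big(\sigma^q\int_E|uv|^{1+q}\Big)^{\frac{2q}{1+q}}\Big(\sigma^q\int_E|v|^p\Big)^{\frac{1-q}{1+q}}.
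\end{equation}
(For $q=1$ the last factor is absent.)

Take first $E=\R^d$. The last factor is at most $1$. By \eqref{Epm} and the concavity of $\tau\mapsto\tau^q$,
\[
\sigma^q\int|uv|^{1+q}\le\tau_+\tau_+^q+\tau_-\tau_-^q\le(\tau_+^2+\tau_-^2)^q.
\]
As $\frac{2q}{1+q}=\frac4d$, this proves \eqref{signed}.

Suppose now that $u\ge0$. Let $v^\pm=\max(\pm v,0)$ and $\rho_\pm=\|v^\pm\|^2$, so that $\rho_++\rho_-=1$. On $E_\pm$ we have $|v|=v^\pm$, whence $\sigma^q\int_{E_\pm}|v|^p\le\rho_\pm^{1+q}$. We use \eqref{holder} on $E_+$ and on $E_-$, then \eqref{Epm}, and finally H\"older's inequality for sums:
\[
N(u,v)\le\tau_+^{2q}\rho_+^{1-q}+\tau_-^{2q}\rho_-^{1-q}\le(\tau_+^2+\tau_-^2)^q(\rho_++\rho_-)^{1-q}=\Big(\frac{1+c^2}2\Big)^q.\qedhere
\]
\end{proof}

Our test functions are the truncated bubbles of Brezis and Nirenberg \cite{BN}. The function
\[
U(x)=[d(d-2)]^{\frac{d-2}4}(1+|x|^2)^{-\frac{d-2}2}
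\]
satisfies $-\Delta U=U^{p-1}$ and $\|U\|^2=\|U\|_p^p=\sigma$. Fix two disjoint balls $B(x_i,2r)\subset\Omega$, $i=1,2$, and a function $\chi\in C_c^\infty(B(0,2r))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,r)$. Put
\[
\varphi_{i,\eps}(x)=\chi(x-x_i)\,\eps^{-\frac{d-2}2}U\Big(\frac{x-x_i}\eps\Big).
\]
As $\eps\to0$, we have $\varphi_{i,\eps}\rightharpoonup0$ in $\W$ and
\begin{equation}\label{bubble}
\|\varphi_{i,\eps}\|^2\to\sigma,\qquad\|\varphi_{i,\eps}\|_p^p\to\sigma,\qquad\|\Delta\varphi_{i,\eps}+\varphi_{i,\eps}^{p-1}\|_\infty=O(\eps).
\end{equation}
For the last relation, note that the error vanishes outside the annulus $r\le|x-x_i|\le2r$. On this annulus the rescaled bubble and its gradient are $O(\eps^{(d-2)/2})$.

\begin{proof}[Proof of Theorem \ref{main}/(i)]
\textit{Step 1: sufficiency.} Let $\Lambda\ge\Cd/2$. Consider a segment $u_s=u_0+sv$ contained in $\mathcal K$, with $\|v\|=1$. If $u_s\neq0$, then $Q(u_s/\|u_s\|,v)\le\frac12$ by \eqref{cone}. Thus \eqref{infm} and \eqref{hessQ} yield
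\[
\E''(u_s)[v,v]\ge\Big(\frac{y(s)}\sigma\Big)^q\big(m(y(s))-\inf m\big)\ge0,\qquad y(s)=\|u_s\|^2+2\langle u_s,v\rangle^2.
\]
If $u_s=0$, the left-hand side equals $a$. Now $y(s)$ is a polynomial of degree two in $s$, and $m$ has at most one minimum point. Therefore $\E''(u_s)[v,v]>0$ for all but at most two values of $s$, and $\E$ is strictly convex on the segment.

\textit{Step 2: necessity.} Let $u_\eps$ and $v_\eps$ be the unit vectors in the directions of $\varphi_{1,\eps}+\varphi_{2,\eps}$ and $\varphi_{1,\eps}-\varphi_{2,\eps}$. They are orthogonal and $|v_\eps|=u_\eps$. By \eqref{bubble},
\begin{equation}\label{half}
N(u_\eps,v_\eps)\to\frac{\sigma^q\,2\sigma}{(2\sigma)^{1+q}}=2^{-q},\qquad Q(u_\eps,v_\eps)\to\frac12.
\end{equation}
If $\Lambda<\Cd/2$, then \eqref{infm} and \eqref{hessQ} provide $\eps,t>0$ with $\E''(tu_\eps)[v_\eps,v_\eps]<0$. Since $tu_\eps+sv_\eps\in\mathcal K$ for $|s|\le t$, the energy is not convex on $\mathcal K$.
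\end{proof}

\begin{proof}[Proof of Theorem \ref{main}/(ii)]
If $\Lambda\ge\kappa_d\Cd$, then Step 1 above applies to every segment of $\W$, with the bound $Q\le\kappa_d$ in place of $Q\le\frac12$.

For the converse, observe that $Q$ is continuous and is unchanged when both functions undergo the same translation and the same dilation $w\mapsto\lambda^{(d-2)/2}w(\lambda\,\cdot)$. Since $C_c^\infty(\R^d)$ is dense in $\D$, the supremum in \eqref{kappa} may be taken over $u,v\in C_c^\infty(\Omega)$. By \eqref{infm} and \eqref{hessQ},
\begin{equation}\label{negative}
\Lambda<\kappa_d\Cd\quad\Longrightarrow\quad\E''(u_0)[v,v]<0\ \mbox{ for some }u_0,v\in C_c^\infty(\Omega).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}/(iii)]
Since $(1+c^2)^{4/d}\le1+2c^2$, relations \eqref{signed} and \eqref{half} give
\[
\tfrac12\le\kappa_d\le2^{-4/d}.
\]
In particular, $\kappa_4=\frac12$. The remaining assertions are proved in four steps.

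\medskip
\textit{Step 1: $\kappa_d>\frac12$ for $d\ge5$.} We exploit the interaction of two distant bubbles, in the spirit of Bahri \cite{B}. Let $U_1=U$ and $U_2=U(\cdot-z)$, where $L=|z|\to\infty$, and put
\[
e=\langle U_1,U_2\rangle=\int U_1^{p-1}U_2=\int U_1U_2^{p-1}.
\]
Then $e\to0$. Integrating only over the unit ball, we see that $e\ge c_0L^{2-d}$ for some $c_0>0$.

For $0\le x\le1$ one has $(1-x)^{2q}(1+x)^2=1+2(1-q)x+O(x^2)$, and each of $x^2$, $x^{p-1}$, $x^p$ is at most $x^{p/2}$. By homogeneity and symmetry it follows that, uniformly in $\alpha,\beta\ge0$,
\[
|\alpha-\beta|^{2q}(\alpha+\beta)^2=\alpha^p+\beta^p+2(1-q)(\alpha^{p-1}\beta+\alpha\beta^{p-1})+O\big((\alpha\beta)^{p/2}\big).
\]
Furthermore,
\[
\int(U_1U_2)^{p/2}=C\int\frac{dx}{(1+|x|^2)^{d/2}(1+|x-z|^2)^{d/2}}=O(L^{-d}\log L)=o(e).
\]
Consequently,
\[
\int|U_1-U_2|^{2q}(U_1+U_2)^2=2\sigma+4(1-q)e+o(e).
\]
The functions $U_1-U_2$ and $U_1+U_2$ are orthogonal, with squared norms $2(\sigma-e)$ and $2(\sigma+e)$. The corresponding unit vectors $u$ and $v$ satisfy
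\[
Q(u,v)^q=2^{-q}\,\frac{1+2(1-q)e/\sigma+o(e)}{(1-e/\sigma)^q(1+e/\sigma)}=2^{-q}\Big(1+(1-q)\frac e\sigma+o(e)\Big).
\]
Since $q<1$, we obtain $Q(u,v)>\frac12$ for large $L$.

\medskip
\textit{Step 2: the asymptotic lower bound.} For the rest of the proof of (iii) we work on $\Sp^d\subset\R^{d+1}$, and integrals without a specified variable are taken with respect to the uniform probability measure $\mu$. Let $A=d(d-2)/4$. Stereographic projection (see \cite[Section 2.1]{DEFFL}) identifies $\D$ with $H^1(\Sp^d)$. After multiplication by a constant, the norm and the functional $N$ become
\[
\|w\|^2=\int\big(w^2+A^{-1}|\nabla w|^2\big),\qquad N(u,v)=\int|u|^{2q}v^2,
\]
and the Sobolev inequality becomes $\|w\|_p\le\|w\|$. We put
\[
W(s)=s^2-1-\log s^2\ge0,\qquad I=\int_0^1\sqrt{W(s)}\,ds,\qquad P_d=\frac{|\Sp^{d-1}|}{|\Sp^d|},\qquad\delta_d=\frac{P_d}{\sqrt A}.
\]
Stirling's formula gives $P_d\sim\sqrt{d/(2\pi)}$, so that $4I\delta_d\sim\gamma/\sqrt d$.

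Given $\eta>0$, let $\psi:\R\to[-1,1]$ be the continuous odd function which increases from $\psi(0)=0$ according to $\psi'=\sqrt{W(\psi)+\eta}$ until it reaches $1$, and is constant afterwards. Then
\[
\int_\R\big(\psi'^2+W(\psi)\big)dy\le2\int_\R\psi'^2dy=4\int_0^1\sqrt{W(s)+\eta}\,ds.
\]
Define $w(\omega)=\psi(\sqrt A\,\omega_1)$ for $\omega\in\Sp^d$, and take $u=w/\|w\|$ and $v=1$. Since $w$ is odd, $\langle u,v\rangle=0$. Jensen's inequality and $\log x\le x-1$ give
\[
\log Q(u,v)\ge\int\log w^2-\log\|w\|^2\ge-\int\big(W(w)+A^{-1}|\nabla w|^2\big).
\]
Here $A^{-1}|\nabla w|^2\le\psi'(\sqrt A\,\omega_1)^2$, and the variable $y=\sqrt A\,\omega_1$ has density $\delta_d(1-y^2/A)_+^{(d-2)/2}\le\delta_d$. Letting $\eta\to0$, we conclude that
\begin{equation}\label{lower}
\log\kappa_d\ge-4I\delta_d.
\end{equation}

\medskip
\textit{Step 3: the shape of almost optimal pairs.} For each $d$, choose smooth unit vectors $u,v$ on $\Sp^d$ with $Q(u,v)\ge(1-1/d)\kappa_d$. Write $N=N(u,v)$ and $c=\langle u,v\rangle$. From now on all limits refer to $d\to\infty$. Since $N\le1$, \eqref{lower} implies
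\begin{equation}\label{almost}
c\to0,\qquad1-N=O(d^{-3/2}).
\end{equation}
Let $\theta=2/d$, so that $\theta(1+q)=q$ and $2/p=1-\theta$. Define
\[
R=\sqrt{\theta u^2+(1-\theta)v^2},\qquad s=\frac uv,\qquad g_d(s)=\frac{|s|^{2q}}{(1-\theta+\theta s^2)^{1+q}},
\]
with $s=\infty$ where $v=0$, and $g_d(\infty)=0$. Then $|u|^{2q}v^2=R^pg_d(s)$. As a function of $|s|$, $g_d$ increases on $[0,1]$, takes the value $1$ at $1$, and decreases on $[1,\infty]$. Expanding $\log g_d$ shows that
\begin{equation}\label{gW}
\frac{1-g_d}q\to W\quad\mbox{locally uniformly in }\R\setminus\{0\}.
\end{equation}
The function $R$ is Lipschitz and $|\nabla R|^2\le\theta|\nabla u|^2+(1-\theta)|\nabla v|^2$ almost everywhere. On $\{v\ne0\}$, Lagrange's identity gives more precisely
\[
\theta|\nabla u|^2+(1-\theta)|\nabla v|^2-|\nabla R|^2=\frac{\theta(1-\theta)R^2|\nabla s|^2}{(1-\theta+\theta s^2)^2}.
\]
It follows that
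\begin{equation}\label{chain}
N\le\|R\|_p^p\le\|R\|_p^2\le\|R\|^2\le1.
\end{equation}
Since $1-N\ge1-\|R\|^2+\|R\|_p^p-N$, we also have
\begin{equation}\label{MM}
1-N\ge\frac1A\int_{\{v\neq0\}}\frac{\theta(1-\theta)R^2|\nabla s|^2}{(1-\theta+\theta s^2)^2}+\int R^p\big(1-g_d(s)\big).
\end{equation}

We now use \cite[Theorem 1.1]{DEFFL}, in its form on the sphere: there is $\beta>0$, independent of $d$, such that
\[
\|w\|^2-\|w\|_p^2\ge\frac\beta d\inf_{G\in\mathcal M}\|w-G\|^2\qquad\mbox{for all }w\in H^1(\Sp^d).
\]
Here $\mathcal M$ consists of the images of the constants under the maps $w\mapsto J_\Phi^{1/p}\,w\circ\Phi$, where $\Phi$ is a conformal diffeomorphism of $\Sp^d$ and $J_\Phi$ is its Jacobian. These maps preserve smoothness, the scalar product and $N$. If one of them is applied to $u$ and $v$, it also acts on $R$. By \eqref{almost} and \eqref{chain}, we may therefore assume that $\|R-r_d\|^2=O(d^{-1/2})$ for some constants $r_d$. As $\|R\|\to1$ and $R\ge0$, we have $r_d\to1$. Thus
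\begin{equation}\label{Rone}
\int(R-1)^2\to0.
\end{equation}
We draw two consequences.

The first is that, for every fixed $\eta\in(0,1)$,
\begin{equation}\label{phases}
\mu\{|s-1|<\eta\}\to\tfrac12,\qquad\mu\{|s+1|<\eta\}\to\tfrac12.
\end{equation}
Indeed, $q^{-1}\int R^p(1-g_d(s))\to0$ by \eqref{almost} and \eqref{MM}. In view of \eqref{gW}, \eqref{Rone} and the monotonicity of $g_d$, this forces $|s|\to1$ in measure. Hence $|u|\to1$ and $|v|\to1$ in measure. Because $\|u\|=\|v\|=1$, the four quantities
\[
\int(|u|-1)^2,\qquad\int(|v|-1)^2,\qquad\frac1A\int|\nabla u|^2,\qquad\frac1A\int|\nabla v|^2
\]
then tend to zero. Therefore $c=\mu\{uv>0\}-\mu\{uv<0\}+o(1)$, and \eqref{phases} follows from $c\to0$.

The second is that the truncation $R_1=\min(R,1)$ satisfies
\begin{equation}\label{gradR}
\int|\nabla R_1|^2=o(d).
\end{equation}
To see this, let $R_2=\max(R,1)$ and $\xi=1-\int R_1^p\in[0,1]$. By \eqref{Rone}, $\xi\to0$. We have
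\[
\|R_1\|^2+\|R_2\|^2=\|R\|^2+1\le2,\qquad\int R_1^2\ge1-\xi,\qquad\int R_2^p=\int R^p+\xi\ge N+\xi.
\]
The Sobolev inequality and the bound $(N+\xi)^{-\theta}\ge(1+\xi)^{-\theta}\ge1-\theta\xi$ give
\[
\|R_2\|^2\ge(N+\xi)^{1-\theta}\ge N+\xi-2\theta\xi.
\]
Hence $A^{-1}\int|\nabla R_1|^2\le1-N+2\theta\xi=o(1/d)$, which is \eqref{gradR}.

\medskip
\textit{Step 4: the asymptotic upper bound.} Fix $J\in(0,I)$. Since $\int_1^\infty\sqrt W\,ds=\infty$, there is an odd function $\Psi\in C_c^\infty(\R)$, independent of $d$, such that
\[
\Psi(1)=J,\qquad|\Psi'|\le\sqrt W,\qquad\Psi'=0\ \mbox{ near }0\mbox{ and }\pm1.
\]
The inequality $\alpha^2+\beta^2\ge2\alpha\beta$, applied in \eqref{MM}, gives
\[
1-N\ge\frac2{\sqrt A}\int_{\{v\ne0\}}R^{2+q}G_d(s)|\nabla s|,\qquad G_d(s)=\frac{\sqrt{\theta(1-\theta)(1-g_d(s))}}{1-\theta+\theta s^2}.
\]
By \eqref{gW}, $G_d/q\to\sqrt W$ uniformly on the support of $\Psi'$, where $W$ is bounded away from zero. Thus $G_d\ge(1-o(1))\,q|\Psi'|$ uniformly on $\R$.

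Let $f=R_1^3\Psi(s)$, with $\Psi(\infty)=0$. This is a locally Lipschitz function of the pair $(u,v)$, so it is Lipschitz on $\Sp^d$. Since $R_1^3\le R^{2+q}$, we have almost everywhere
\[
|\nabla f|\le\mathbf 1_{\{v\ne0\}}R^{2+q}|\Psi'(s)||\nabla s|+3\|\Psi\|_\infty|\nabla R_1|.
\]
Together with \eqref{gradR}, this yields
\begin{equation}\label{BV}
\frac{1-N}q\ge\frac{2-o(1)}{\sqrt A}\Big(\int|\nabla f|-o(\sqrt d)\Big).
\end{equation}

On the sphere, caps have the least perimeter among sets of given measure \cite{BZ}. For a cap of radius $r\le\pi/2$, the ratio of perimeter to measure is $\sin^{d-1}r/\int_0^r\sin^{d-1}t\,dt$. This ratio decreases in $r$, because the sine is log-concave, and it equals $2P_d$ at $r=\pi/2$. The coarea formula therefore gives
\[
\int|\nabla f|\ge2P_d\int|f-\ell|,
\]
where $\ell$ is a median of $f$. By \eqref{Rone} and \eqref{phases}, $f$ is arbitrarily close to $J$ and to $-J$ on two sets whose measures tend to $\frac12$. As $|J-\ell|+|J+\ell|\ge2J$, we get $\int|f-\ell|\ge J-o(1)$. Inserting this in \eqref{BV}, we arrive at
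\[
\log\big((1-1/d)\kappa_d\big)\le\frac{\log N}q\le-\frac{1-N}q\le-(4J-o(1))\,\delta_d.
\]
Since $J<I$ is arbitrary, this estimate and \eqref{lower} show that $\sqrt d\,\log\kappa_d\to-\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}/(iv)]
By \eqref{infm}, the stated conditions on $\Lambda$ hold exactly when $m(y)>1$ for all $y>0$. In that case $a+by-(y/\sigma)^q$ is bounded below on $[0,\infty)$ by some $c_0>0$. Then $\E'(u)[u]\ge c_0\|u\|^2$ by the Sobolev inequality, and every Palais--Smale sequence converges to zero.

Otherwise $m(\sigma t^2)=1$ for some $t>0$, that is, $a+b\sigma t^2=t^{2q}$. By \eqref{bubble}, the energy $\E(t\varphi_{1,\eps})$ converges and $\E'(t\varphi_{1,\eps})\to0$ in $H^{-1}(\Omega)$. However, $t\varphi_{1,\eps}\rightharpoonup0$ and $\|t\varphi_{1,\eps}\|^2\to\sigma t^2>0$, so no subsequence converges strongly.
\end{proof}

\section{Application: proof of Theorem \ref{unique}}

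The weak solutions of $(\mathscr P^h_{a,b})$ are the critical points of $\mathcal E^h(u)=\E(u)-\int_\Omega hu$. As in \cite{FFK}, we note that
\begin{equation}\label{min}
\mathcal E^h\mbox{ has a global minimizer for every }h\in L^\infty(\Omega)\mbox{ if }\Lambda\ge\Ld.
\end{equation}
Indeed, $\mathcal E^h$ is sequentially weakly lower semicontinuous by Theorem A. It is coercive because $p<4$ when $d\ge5$, and $\E(u)\ge\frac a2\|u\|^2$ when $d=4$.

To obtain non-uniqueness we choose a solution first and let it determine the datum. The next lemma ensures that the datum is positive. Let $\zeta\in\W$ solve $-\Delta\zeta=1$. By the weak maximum principle, $\zeta$ is non-negative and bounded.

\begin{lemma}\label{positive}
Let $k\in\{1,2\}$ and $t>0$ be such that $M:=a+bk\sigma t^2>t^{2q}$. Put
\[
\varphi_\eps=\sum_{i=1}^k\varphi_{i,\eps},\qquad u_\eps=t(\varphi_\eps+\sqrt\eps\,\zeta),\qquad h_\eps=-(a+b\|u_\eps\|^2)\Delta u_\eps-u_\eps^{p-1}.
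\]
Then $h_\eps\in L^\infty(\Omega)$, and $\operatorname{ess\,inf}h_\eps>0$ for all small $\eps$.
\end{lemma}

\begin{proof}
Boundedness is clear. By \eqref{bubble}, $M_\eps:=a+b\|u_\eps\|^2\to M$. Choose $K>1$ with $Kt^{2q}<M$, and then $C>0$ such that $(\alpha+\beta)^{p-1}\le K\alpha^{p-1}+C\beta^{p-1}$ for all $\alpha,\beta\ge0$. The bubbles have disjoint supports, so \eqref{bubble} gives, uniformly in $\Omega$,
\[
\frac{h_\eps}t\ge(M_\eps-Kt^{2q})\varphi_\eps^{p-1}+M_\eps\sqrt\eps-O(\eps)-O\big(\eps^{\frac{p-1}2}\big).
\]
Since $p>2$, the right-hand side is at least $\frac a2\sqrt\eps$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
(i) Let $\Lambda\ge\Cd/2$ and $h\ge0$. A solution exists by \eqref{order} and \eqref{min}. Testing the equation for any solution $u$ with $-u^-$, we find
\[
(a+b\|u^-\|^2)\|u^-\|^2\le\int_\Omega(u^-)^p\le\sigma^{-q}\|u^-\|^{2(1+q)}.
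\]
If $u^-\neq0$, this says that $m(\|u^-\|^2)\le1$, which contradicts \eqref{order} and \eqref{infm}. Hence all solutions belong to $\mathcal K$. By Theorem \ref{main}/(i), $\mathcal E^h$ is strictly convex on the segment joining two distinct points of $\mathcal K$, so its derivative cannot vanish at both ends. The solution is therefore unique.

Let now $\Lambda<\Cd/2$. We distinguish two cases.

\textit{Case 1}: $\Lambda\ge\Ld$. By \eqref{infm}, the continuous function
\[
t\mapsto\frac{a+2b\sigma t^2}{t^{2q}}=2^qm(2\sigma t^2)
\]
has infimum less than $p-1$, and it tends to $+\infty$ as $t\to0$. We can thus choose $t$ so that $M=a+2b\sigma t^2$ satisfies $t^{2q}<M<(p-1)t^{2q}$. Take $u_\eps$ and $h_\eps$ from Lemma \ref{positive} with $k=2$, and let $v_\eps=\varphi_{1,\eps}-\varphi_{2,\eps}$. Then $\langle u_\eps,v_\eps\rangle=t\sqrt\eps\int_\Omega v_\eps=0$ and $u_\eps\ge t|v_\eps|$. By \eqref{hess} and \eqref{bubble},
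\[
\limsup_{\eps\to0}\E''(u_\eps)[v_\eps,v_\eps]\le2\sigma\big(M-(p-1)t^{2q}\big)<0.
\]
For small $\eps$, the datum $h_\eps$ has positive essential infimum, and $u_\eps$ is a critical point of $\mathcal E^{h_\eps}$ which is not a local minimizer. The minimizer in \eqref{min} is a second solution.

\textit{Case 2}: $\Lambda<\Ld$. Now $\inf m<1$ by \eqref{order} and \eqref{infm}. Let $t_0$ be the smallest positive root of $m(\sigma t^2)=1$. We have $\E'(0)=0$, and $\E''(0)=-a\Delta$ is an isomorphism from $\W$ onto $H^{-1}(\Omega)$. By the inverse function theorem there is $\delta>0$ such that, whenever $\|h\|_{H^{-1}}<\delta$, problem $(\mathscr P^h_{a,b})$ has a solution of norm less than $t_0\sqrt\sigma/2$.

Choose $t\in(t_0/2,t_0)$ so close to $t_0$ that $M=a+b\sigma t^2$ satisfies $0<t\sqrt\sigma(M-t^{2q})<\delta$. Apply Lemma \ref{positive} with $k=1$. By \eqref{bubble},
\[
h_\eps=t(M-t^{2q})(-\Delta\varphi_{1,\eps})+o(1)\quad\mbox{in }H^{-1}(\Omega),\qquad\|u_\eps\|\to t\sqrt\sigma.
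\]
For small $\eps$ we therefore have $\operatorname{ess\,inf}h_\eps>0$, $\|h_\eps\|_{H^{-1}}<\delta$ and $\|u_\eps\|>t_0\sqrt\sigma/2$. So $u_\eps$ and the small solution are distinct solutions with the same datum.

(ii) If $\Lambda\ge\kappa_d\Cd$, then $\mathcal E^h$ has a minimizer by \eqref{min} and is strictly convex by Theorem \ref{main}/(ii). Hence it has exactly one critical point. If $\Lambda<\Cd/2$, uniqueness fails by (i). Finally, if $\Cd/2\le\Lambda<\kappa_d\Cd$, take $u_0$ from \eqref{negative} and put
\[
h=-(a+b\|u_0\|^2)\Delta u_0-|u_0|^{p-2}u_0\in L^\infty(\Omega).
\]
Then $u_0$ is a critical point of $\mathcal E^h$ but not a minimizer, and \eqref{min} provides another solution.
\end{proof}

\begin{remark}
Let $d\ge5$ and $\Cd/2\le\Lambda<\kappa_d\Cd$. Since the equation is odd in $(u,h)$, Theorem \ref{unique} shows that the solution is unique for every datum of one sign, while uniqueness fails for some datum that changes sign. In dimension four no such range of parameters exists.
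\end{remark}

\begin{remark}
The proof of Proposition \ref{key} uses only the Hilbert structure, the Sobolev inequality with an exponent in $(2,4]$, and the bound $\|v^+\|^2+\|v^-\|^2\le\|v\|^2$. All three are available for the fractional Laplacian $(-\Delta)^s$ with $0<s<1$ and $d>4s$, where $q=2s/(d-2s)$. The sufficiency arguments above then show that the convexity constant in \cite[Theorem 1.1(iii)]{AMS} can be multiplied by $2^{-4s/d}$, and by $1/2$ on the cone of non-negative functions.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} {\sc B. Ammann, E. Humbert}, {\it The second Yamabe invariant}. J. Funct. Anal. {\bf 235} (2006) 377--412.

\bibitem{An} {\sc G. Anello}, {\it Nonlocal critical Kirchhoff problems in high dimension}. Electron. J. Differential Equations {\bf 2025} (2025), no. 46, 1--8.

\bibitem{AMS} {\sc L. Appolloni, G. Molica Bisci, S. Secchi}, {\it On critical Kirchhoff problems driven by the fractional Laplacian}. arXiv:2104.11608.

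\bibitem{B} {\sc A. Bahri}, {\it Critical points at infinity in some variational problems}. Pitman Research Notes in Mathematics 182, Longman, Harlow, 1989.

\bibitem{BN} {\sc H. Brezis, L. Nirenberg}, {\it Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}. Comm. Pure Appl. Math. {\bf 36} (1983) 437--477.

\bibitem{BZ} {\sc Yu.D. Burago, V.A. Zalgaller}, {\it Geometric inequalities}. Springer, Berlin, 1988.

\bibitem{DEFFL} {\sc J. Dolbeault, M.J. Esteban, A. Figalli, R.L. Frank, M. Loss}, {\it Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence}. Camb. J. Math. (2025); arXiv:2209.08651.

\bibitem{FF} {\sc F. Faraci, C. Farkas}, {\it On a critical Kirchhoff-type problem}. arXiv:1907.05581.

\bibitem{FFK} {\sc F. Faraci, C. Farkas, A. Krist\'aly}, {\it Energy properties of critical Kirchhoff problems with applications}. arXiv:1810.07537.

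\bibitem{FS} {\sc F. Faraci, K. Silva}, {\it On the Brezis-Nirenberg problem for a Kirchhoff type equation in high dimension}. arXiv:2006.05934.

\bibitem{HP} {\sc E. Hasani, K. Perera}, {\it On the compactness threshold in the critical Kirchhoff equation}. arXiv:2012.05317.

\bibitem{H} {\sc E. Hebey}, {\it Multiplicity of solutions for critical Kirchhoff type equations}. Comm. Partial Differential Equations {\bf 41} (2016) 913--924.

\bibitem{K} {\sc G. Kirchhoff}, {\it Mechanik}. Teubner, Leipzig, 1883.

\bibitem{M} {\sc L. Modica}, {\it The gradient theory of phase transitions and the minimal interface criterion}. Arch. Rational Mech. Anal. {\bf 98} (1987) 123--142.

\bibitem{N} {\sc D. Naimen}, {\it The critical problem of Kirchhoff type elliptic equations in dimension four}. J. Differential Equations {\bf 257} (2014) 1168--1193.

\bibitem{T} {\sc G. Talenti}, {\it Best constant in Sobolev inequality}. Ann. Mat. Pura Appl. (4) {\bf 110} (1976) 353--372.

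\end{thebibliography}
\end{document}
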